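\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\opt}{\mathsf{opt}}

\title{Minimum-Membership Geometric Set Cover\\ Is Hard to Approximate for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textit{minimum-membership geometric set cover} (MMGSC) problem, one selects objects from a given family so that all input points are covered, and minimizes the largest number of selected objects that contain one input point.
The problem admits an $O(\log n)$-approximation for arbitrary objects, a constant approximation for unit squares, and a PTAS for halfplanes.
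We prove two lower bounds.
\begin{itemize}
\item MMGSC with disks in the plane is NP-hard to approximate within any constant factor.
It has no $(\log^{1/2-\varepsilon} n)$-approximation unless NP has quasi-polynomial-time algorithms.
The previous lower bound, due to Erlebach and van Leeuwen [SODA'08], was $2$.
In contrast, minimum-size set cover with disks has a PTAS.
\item MMGSC with halfplanes is NP-hard, which answers a question of Bandyapadhyay, Lochet, Saurabh and Xue [SoCG'23].
Moreover, under the Exponential Time Hypothesis, the exponents of their $n^{O(\opt)}$-time exact algorithm and their $n^{O(1/\varepsilon)}$-time approximation scheme are optimal up to constant factors.
\end{itemize}
\end{abstract}

\section{Introduction}
Covering points by disks is a standard model for placing transmitters, and geometry makes it much easier than general set cover.
The minimum-size problem has a PTAS \cite{MR10}.
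The weighted problem has a constant approximation \cite{CGKS12} and a quasi-polynomial-time approximation scheme \cite{MRR15}.
The multi-cover problem has a constant approximation \cite{CCH12}.
This paper shows that geometry helps far less when the goal is to limit interference.

An instance of \textit{minimum-membership geometric set cover} (MMGSC) is a set $S$ of points together with a set $\mathcal{R}$ of geometric objects.
The \textit{membership} of a subset $\mathcal{R}^* \subseteq \mathcal{R}$ is $\max_{p \in S} |\{R \in \mathcal{R}^*: p \in R\}|$.
We look for a subset of minimum membership among those that cover $S$.
We write $\opt = \opt(S,\mathcal{R})$ for this minimum, and $n = |S|+|\mathcal{R}|$.

Kuhn et al.~\cite{KRWWZ05} introduced the problem for abstract set systems as a model of interference in cellular networks.
They gave an $O(\log n)$-approximation and a logarithmic lower bound.
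Erlebach and van Leeuwen~\cite{EL08} then asked what can be gained from geometry.
They proved that a ratio below $2$ is NP-hard for unit disks and unit squares, and gave a $5$-approximation for unit squares in $n^{O(\opt)}$ time.
Bandyapadhyay, Lochet, Saurabh and Xue~\cite{BLSX23} obtained a constant ratio for unit squares in polynomial time, and Govindarajan and Sarkar~\cite{GS23} improved the constant.
The paper \cite{BLSX23} also gives a PTAS for halfplanes, and asks whether the positive results extend to other basic shapes.

Disks of arbitrary radii are the natural objects for the motivating application.
To our knowledge, the best bounds for them were still $2$ and $O(\log n)$.
Our main result is that their approximation ratio is a power of $\log n$.
Below, ETH denotes the Exponential Time Hypothesis.

\begin{restatable}{theorem}{thmdisk}\label{thm-disk}
The MMGSC problem with disks in $\mathbb{R}^2$ cannot be approximated
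\begin{enumerate}[(i)]
\item within any constant factor in polynomial time, unless $\mathrm{P}=\mathrm{NP}$;
\item within $\log^{1/2-\varepsilon} n$ in quasi-polynomial time, for any fixed $\varepsilon \in (0,\frac12)$, unless NP has quasi-polynomial-time algorithms;
\item within $c\sqrt{\log n/\log\log n}$ in polynomial time, for an absolute constant $c>0$, unless ETH fails.
\end{enumerate}
This holds even if every disk contains one of two fixed points.
\end{restatable}

The algorithm of \cite{BLSX23} for unit squares works by splitting the objects into a few families, each with a common point.
The last sentence of the theorem shows that two such families of disks are already hard.
By the standard lifting map, the theorem also holds for halfspaces in $\mathbb{R}^3$, so the PTAS for halfplanes has no analogue one dimension higher.

Our second result concerns halfplanes.
The PTAS of \cite{BLSX23} takes $n^{O(1/\varepsilon)}$ time.
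It combines an $n^{O(\opt)}$-time exact algorithm with a polynomial-time algorithm of additive error $2$.
Whether the problem is NP-hard was left open there.
We show that it is, and that both exponents are needed.

\begin{restatable}{theorem}{thmhalf}\label{thm-half}
For MMGSC with halfplanes, deciding whether $\opt \leq k$ is NP-complete, and is W[2]-hard with parameter $k$.
Assuming ETH, for no computable function $f$ is there an exact algorithm with running time $f(\opt) \cdot n^{o(\opt)}$, or an approximation scheme with running time $f(1/\varepsilon) \cdot n^{o(1/\varepsilon)}$.
\end{restatable}

The obstacle to proving Theorem~\ref{thm-disk} is planarity.
Disks interact in an essentially planar way, and planar formulas can be satisfied almost optimally in polynomial time.
So we cannot start from a gap given by the PCP theorem, and must amplify a \textit{single} violated constraint.
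We do this by nesting copies of one gadget at both the variables and the clauses of a formula.
For an unsatisfiable formula, every cover fails somewhere in every copy.
Following the failures gives a walk that steps up at variables and down at clauses.
A walk that climbs high stacks a few large bundles of disks on one point, and a walk that lasts long stacks many single disks.
The geometric task is to keep all these disks alongside the deeper copies without creating unwanted incidences.
We solve it by drawing the formula in a two-page book and realizing each page by parabolas.

\paragraph{Other related work.}
Nesting copies of a satisfiability gadget at the places where it may force an overlap is an idea of Chuzhoy and Naor~\cite{CN06}, who used it for machine scheduling.
Pach and P\'alv\"olgyi~\cite{PP16} built unsplittable coverings recursively from two families of disks on opposite sides of a thin region.
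Their construction suggested the shape of ours, including the use of one object to cover a whole subinstance.
Formulas drawn on the two sides of a Hamiltonian cycle were studied by Pilz~\cite{Pilz19}; we need a different variant.
The proof of Theorem~\ref{thm-half} uses inequality constraints on a grid, as in \cite{MS14}, and the repetition trick of \cite{LMS18}.
Hardness results for MMGSC with rectangles appear in \cite{MP21}.
The \textit{minimum-ply} variant, which counts membership at every point of the plane, is studied in \cite{BBL21,DKM23,BLSX23}.

\paragraph{Organization.}
Section~\ref{sec-disk} proves the lower bound for disks, and Section~\ref{sec-half} proves the lower bound for halfplanes.
The two sections are independent.
Section~\ref{sec-conclusion} lists questions that remain.

\section{Hardness of approximation for disks}\label{sec-disk}
Let $\varPhi$ be a 3-CNF formula with $m \geq 2$ clauses, and let $g \geq 1$ be an integer.
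In $(mg)^{O(g^2)}$ time, we shall construct an instance with $\opt \leq 6g$ if $\varPhi$ is satisfiable and $\opt \geq g^2$ otherwise.

\subsection{Drawing the formula in a book}
Consider a CNF formula whose variables and clauses are arranged in one sequence.
We call them \textit{sites} and identify each site with its position in the sequence.
Suppose also that every variable $x$ has a \textit{side} $\sigma(x) \in \{-1,+1\}$.
If $x$ occurs positively in the clause $i$, we call $(i,x)$ an \textit{arc} with \textit{tail} $i$, \textit{head} $x$ and side $\sigma(x)$.

\begin{definition}[book formula]
A formula arranged in this way is a \textbf{book formula} if the following hold.
\begin{enumerate}[(B1)]
\item Every arc $(i,j)$ has $i<j$, and every clause is the tail of at most one arc of each side.
\item No two arcs $(i,j)$ and $(i',j')$ of the same side satisfy $i<i'<j<j'$.
\item For every variable $x$ there is an $r \geq 0$ such that the clauses containing $\neg x$ are either the sites $x+1,\dots,x+r$ or the sites $x-r,\dots,x-1$.
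\item Every clause has at most three literals.
\end{enumerate}
\end{definition}

We use the following theorem of de Berg and Khosravi~\cite{BK12}.
Satisfiability is NP-complete for formulas whose clauses have at most three literals, all positive or all negative, and which come with a crossing-free drawing of the following kind.
The variables are disjoint segments on a horizontal line.
Each clause is a horizontal segment joined to its variables by vertical \textit{legs}.
The positive clauses lie below the line, and the negative clauses lie above it.

\begin{lemma}\label{lem-book}
In polynomial time one can transform $\varPhi$ into an equisatisfiable book formula $\varPsi$ in which every variable is the head of at most two arcs.
\end{lemma}
\begin{proof}
First transform $\varPhi$ into a formula with a drawing as above.
We turn the drawing into a \textit{program}, which is a sequence of gates acting on a list of wires that is empty at the start and at the end.
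A $(p,q)$-gate replaces $p$ consecutive wires, its inputs, by $q$ new wires, its outputs.
There are two kinds of gates.
An assignment of truth values to the wires is \textit{valid} if
\begin{itemize}
\item at each \textit{variable gate}, all outputs are true whenever some input is true, and
\item at each \textit{clause gate}, some output is true whenever all inputs are true.
\end{itemize}

Sweep a horizontal line upward, and let the list consist of the legs that it crosses.
A positive clause becomes a clause gate without inputs, and a negative clause becomes a clause gate without outputs.
A variable becomes a variable gate from its lower legs to its upper legs.
The wires of each gate are consecutive because the drawing has no crossings.
A satisfying assignment gives a valid one by copying the value of each variable to its legs.
Conversely, a valid assignment gives a satisfying one by making a variable true iff one of its lower legs is true.

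Next we make the gates small.
Replace each variable gate by variable gates with $p,q \leq 2$ that merge the inputs into one wire and then fork it.
Replace a $(0,3)$ clause gate by a $(0,2)$ and a $(1,2)$ clause gate, and a $(3,0)$ clause gate by a $(2,1)$ and a $(2,0)$ clause gate.
Now all gates have $p,q \leq 2$, and all clause gates have $p+q \leq 3$.
These changes do not affect the existence of a valid assignment, and neither does inserting a $(1,1)$ variable gate into a wire.

We run the program with the list stored in two stacks whose tops face each other, and write the sites of $\varPsi$ one at a time.
A variable pops at most two wires from one stack; its side is $-1$ for the left stack and $+1$ for the right stack.
A clause pushes at most one wire onto each stack.
If a wire is pushed by the clause $i$ and popped by the variable $x$, we put the literal $x$ into $i$.
There are four operations.
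\begin{itemize}
\item \textit{Moving a wire to the other stack.}
Write a variable $x$ that pops it, and then a clause that contains $\neg x$ and pushes a wire onto the other stack.
This inserts a $(1,1)$ variable gate.
By such moves we place the stack tops where the next gate needs them.
\item \textit{A variable gate.}
Write a variable $x$ that pops the inputs from the left stack.
Then write $q$ clauses, each containing $\neg x$ and pushing one output onto the left stack.
\item \textit{A clause gate with $p \leq 1$.}
If $p=1$, write a variable $x$ that pops the input from the left stack.
Then write a clause, containing $\neg x$ if $p=1$, that pushes the first output onto the left stack and the second onto the right stack, as far as they exist.
\item \textit{A clause gate with $p=2$.}
Place the inputs on the tops of the two stacks.
Write a variable $x$ that pops the left input, then a clause that contains $\neg x$ and $\neg x'$ and pushes the output, if any, onto the left stack.
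Then write the variable $x'$, which pops the right input.
\end{itemize}
Conditions (B1), (B3) and (B4) hold by construction, and (B2) holds because stacks are last-in first-out.
If $\varPsi$ is satisfied, giving each wire the value of the variable that pops it is valid.
Conversely, from a valid assignment we satisfy $\varPsi$ by setting each variable to the disjunction of the wires that it pops.
\end{proof}

\subsection{The gadget}
Replace every clause of $\varPsi$ by $2g$ consecutive copies, and let $1,\dots,N$ be the resulting sites.
Then $N \leq g \cdot m^{O(1)}$.
Conditions (B1)--(B4) still hold; for (B2), note that copies of one clause have the same head on each side.
Every variable is now the head of at most $4g$ arcs.

The gadget has two kinds of \textit{objects}.
Each variable $x$ has one \textit{light} object, whose side is $-1$.
It \textit{serves} the clauses that contain $\neg x$.
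Each arc $(i,x)$ gives one \textit{heavy} object of $x$, whose side is $\sigma(x)$.
It serves only the clause $i$.
Thus every clause is served by at most three objects.

\begin{fact}\label{fact-gadget}
If $\varPsi$ is satisfied by an assignment, then the light objects of the false variables and the heavy objects of the true variables together serve all clauses.
If $\varPsi$ is unsatisfiable, then every set of objects that serves all clauses contains the light object and at least $g$ heavy objects of one variable.
\end{fact}
\begin{proof}
The first statement is immediate.
For the second, declare a variable false iff its light object is in the set.
Some clause of $\varPsi$ is violated.
No light object in the set serves it, so its $2g$ copies are served by $2g$ distinct heavy objects.
By (B1), these belong to at most two variables, one of which has at least $g$ of them.
That variable occurs positively in a violated clause, so its light object is in the set.
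\end{proof}

\subsection{Nesting the gadget}\label{sec-nest}
Consider words whose letters are sites.
The \textit{height} $h(w)$ of a word $w$ is its number of variable letters minus its number of clause letters.
We define a tree of words, rooted at the empty word.
A node $w$ is a leaf if
\[
h(w)=-1, \qquad h(w)=2g, \qquad \text{or} \qquad |w|=2g^2.
\]
Every other node $v$ is internal, and has a child $vs$ for each site $s$.
A leaf is \textit{red} if its height is $-1$, and \textit{blue} otherwise.
We say that $w$ \textit{extends} $v$ if $v$ is a prefix of $w$, possibly equal to $w$.

Suppose a leaf $w$ extends $vx$, where $x$ is a variable.
This occurrence of $x$ is \textit{closed} in $w$ if some prefix of $w$ that extends $vx$ has height $h(v)$.
Otherwise it is \textit{open}.
In a red leaf all occurrences are closed.
A blue leaf $w$ has $h(w)$ open occurrences, one after its last prefix of each height $0,\dots,h(w)-1$.

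The instance has one point $p_w^0$ for every red leaf $w$, and two points $p_w^{-1},p_w^{+1}$ for every blue leaf $w$.
Each point of a blue leaf has a \textit{private} range, which contains no other point.
In addition there is a range $R(v,o)$ for every internal node $v$ and every object $o$.
We require the following for every leaf $w$.
\begin{enumerate}[(R1)]
\item Suppose $w$ extends $vs$, where $s$ is a clause served by $o$.
If $w$ is red, then $p_w^0 \in R(v,o)$.
If $w$ is blue, nothing is required.
\item Suppose $w$ extends $vx$, where $x$ is the variable of $o$, and let $\sigma$ be the side of $o$.
If $w$ is blue, and $o$ is light or this occurrence of $x$ is open, then $p_w^\sigma$ is the only point of $w$ in $R(v,o)$.
Otherwise $R(v,o)$ contains no point of $w$.
\item In all other cases $R(v,o)$ contains no point of $w$.
\end{enumerate}
Every set system with these properties has the desired gap.

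\begin{lemma}\label{lem-no}
If $\varPsi$ is unsatisfiable, then $\opt \geq g^2$.
\end{lemma}
\begin{proof}
Fix a cover, and walk down from the root.
At an internal node $v$, consider the objects $o$ for which $R(v,o)$ is in the cover.
If they fail to serve some clause, append that clause to $v$.
Otherwise append a variable that has its light object and at least $g$ heavy objects among them, which exists by Fact~\ref{fact-gadget}.
Let $w$ be the leaf that we reach.

If $w$ were red, then by (R2) and (R3) the point $p_w^0$ could be covered only by a range $R(v,o)$ in which $o$ serves the clause appended at $v$.
No such range is in the cover, so $w$ is blue.

If $h(w)=2g$, then $w$ has $g$ open occurrences of variables with a common side $\sigma$.
By (R2), each contributes $g$ ranges of heavy objects that contain $p_w^\sigma$.
Otherwise $|w|=2g^2$ and $h(w) \geq 0$, so $w$ has at least $g^2$ variable letters.
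By (R2), each contributes the range of a light object that contains $p_w^{-1}$.
Different letters of $w$ contribute different ranges.
In both cases some point is covered $g^2$ times.
\end{proof}

\begin{lemma}\label{lem-yes}
If $\varPsi$ is satisfiable, then $\opt \leq 6g$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment, and let $\mathcal{O}$ be the set of objects that it gives in Fact~\ref{fact-gadget}.
We define \textit{active} nodes from the top down.
The root is active.
For each variable $x$, an active internal node $v$ activates further nodes as follows.
If $x$ is false, it activates $vx$.
If $x$ is true, it activates the first node of height $h(v)$, if there is one, on every downward path from $vx$.
No other node is active.
Select $R(v,o)$ for all active internal nodes $v$ and all $o \in \mathcal{O}$.

Fix a leaf $w$, and let $v_0,\dots,v_r$ be its active proper prefixes in order of length.
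By (R3), only these nodes contribute ranges that contain points of $w$.
Each $v_i$ activates at most one prefix of $w$, and each $v_i$ with $i>0$ is activated by an earlier one.
Hence $v_i$ activates $v_{i+1}$ for all $i<r$.

For $i<r$, the letter of $w$ after $v_i$ is therefore a variable $x$.
If $x$ is false, then $v_i$ contributes at most one range, that of the light object of $x$, and $h(v_{i+1})=h(v_i)+1$.
If $x$ is true, then this occurrence is closed, so $v_i$ contributes nothing, and $h(v_{i+1})=h(v_i)$.
In total $v_0,\dots,v_{r-1}$ contribute at most $h(v_r)<2g$ ranges.
The node $v_r$ contributes at most $3$ ranges if the next letter is a clause, and at most $4g$ if it is a variable.
So every point of $w$ lies in at most $6g$ selected ranges.

Suppose $w$ is red.
If the letter after $v_r$ were a variable, its occurrence would be closed.
Then $v_r$ would activate a prefix of $w$ of nonnegative height, which is a proper prefix, contradicting the choice of $v_r$.
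So that letter is a clause.
It is served by $\mathcal{O}$, and $p_w^0$ is covered by (R1).
Finally, select the private range of every point of a blue leaf that is still uncovered.
\end{proof}

\subsection{Realizing one gadget by parabolas}
We represent an object of side $\sigma$ by a region $\{(t,y): \sigma y \geq f(t)\}$, where $f$ is a quadratic polynomial with positive leading coefficient.
Each site receives a thin vertical strip, in which the next copy of the gadget will be placed.
A heavy object must reach the axis $y=0$ at its tail.
At its head, it must come closer to the axis than all objects of its side that belong to other variables.
The next lemma achieves this within an arbitrarily narrow band of distances from the axis, which is what makes nesting possible.

All intervals below are closed.
For intervals or numbers $K$ and $L$, we write $K<L$ if every element of $K$ is smaller than every element of $L$.

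\begin{lemma}\label{lem-place}
Let $0<\delta \leq \frac{1}{100}$, and let $I$ and $J^{-1},J^{+1} \subseteq [2,3]$ be intervals of length at least $100\delta$.
There exist
\begin{itemize}
\item a quadratic polynomial $f_o$ with positive leading coefficient for every object $o$,
\item pairwise disjoint intervals $I_1,\dots,I_N \subseteq I$, and
\item intervals $K_s^\sigma<L_s^\sigma$ contained in $J^\sigma$, for every site $s$ and side $\sigma$,
\end{itemize}
such that all new intervals have length at least $100\delta^{3N+5}$, and the following hold for every object $o$, with $\sigma$ denoting its side.
\begin{enumerate}[(P1)]
\item If $s$ is a clause served by $o$, then $f_o<0$ on $I_s$.
\item If $s$ is the variable of $o$, then on $I_s$ we have $0<f_o<2$ when $o$ is light, and $K_s^\sigma<f_o<L_s^\sigma$ when $o$ is heavy.
\item For every other site $s$, we have $f_o>L_s^\sigma$ on $I_s$.
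\item We have $f_o>3$ outside $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
After an affine change of the variable $t$, assume $I=[-1,1]$.
Put $t_s=\delta^s$ for $0 \leq s \leq N+1$, and $\eta=\delta^N/4$.
We first control the polynomials at the points $t_s$.

Fix a side $\sigma$, drop it from the notation, and let $\mu$ be the midpoint of $J$.
For a site $s$, let $\tau(s)$ be the largest tail $i$ of an arc $(i,j)$ of this side with $i<s<j$.
Define
\[
D_s=\mu-10\,\delta^{s-\tau(s)}, \qquad K_s=[D_s-2\eta,\,D_s-\eta], \qquad L_s=[D_s+\eta,\,D_s+2\eta],
\]
with $D_s=\mu$ if there is no such arc.
Both intervals lie within $11\delta$ of $\mu$, and hence in $J$.

\smallskip\noindent\textit{Heavy objects.}
Let $\phi(z)=8z-4z^2$.
Then $\phi(1)=4$, we have $7z \leq \phi(z) \leq 8z$ for $0 \leq z \leq \delta$, and $\phi(z) \leq -4$ for $|z| \geq 1/\delta$.
For the object of an arc $(i,j)$, set
\[
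f(t)=D_j+\phi(\delta^{j-i})-\phi(t/\delta^i).
\]
Then $f(t_j)=D_j$ and $f(t_i) \leq 3+8\delta-4<-\frac12$.
Also $f(t) \geq 6$ whenever $|t| \geq t_{i-1}$, which includes all $t_s$ with $s<i$ and all $t \notin I$.
We claim that
\begin{equation}\label{eq-margin}
f(t_s) \geq D_s+4\eta \qquad \text{for every site } s>i \text{ with } s \neq j.
\end{equation}
An arc $(i',j')$ of this side with $i'<j<j'$ has $i' \neq i$ by (B1), and then $i'<i$ by (B2).
Thus $D_j \geq \mu-10\,\delta^{j-i+1}$, and for $s>i$ we get
\[
f(t_s) \;\geq\; \mu-10\,\delta^{j-i+1}+7\delta^{j-i}-8\delta^{s-i} \;\geq\; \mu+6\delta^{j-i}-8\delta^{s-i}.
\]
If $s>j$, this is at least $\mu+5\delta^{j-i} \geq D_s+\delta^N$.
If $i<s<j$, then $\tau(s) \geq i$, so $D_s \leq \mu-10\,\delta^{s-i}$ and $f(t_s) \geq D_s+2\delta^{s-i} \geq D_s+\delta^N$.
This proves \eqref{eq-margin}.

\smallskip\noindent\textit{Light objects.}
Consider the light object of a variable $x$, and use (B3).
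If it serves $x+1,\dots,x+r$ with $r \geq 0$, let $t'$ be the midpoint of $t_{x+r}$ and $t_{x+r+1}$.
If it serves $x-r,\dots,x-1$ with $r \geq 1$, let $t'$ be the midpoint of $t_{x-r-1}$ and $t_{x-r}$.
Set
\[
f(t)=1+4\delta^{-2N-2}(t-t_x)(t-t').
\]
Every $t_s$ with $s \neq x$, and every $t \notin I$, is at distance at least $\delta^{N+1}$ from both $t_x$ and $t'$.
The served clauses are exactly the sites $s$ with $t_s$ strictly between $t_x$ and $t'$.
So $f(t_x)=1$, we have $f(t_s) \leq -3$ for the served clauses, and $f \geq 5$ at all other sites and outside $I$.

\smallskip\noindent\textit{The strips.}
On $I$, every polynomial above satisfies $|f'| \leq 16\,\delta^{-2N-2} \leq \delta^{-2N-3}$.
Let $I_s=[t_s-\delta^{3N+4},\,t_s+\delta^{3N+4}]$.
These intervals are disjoint, and on $I_s$ each polynomial differs from its value at $t_s$ by at most $\delta^{N+1}<\eta$.
Properties (P1)--(P4) follow.
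In the original scale, $I_s$ has length $\delta^{3N+4}|I|$, and $K_s$ and $L_s$ have length $\eta$.
All these lengths are at least $100\delta^{3N+5}$.
\end{proof}

\subsection{Realizing the whole tree}\label{sec-realize}
We give every node $v$ an interval $I(v)$.
If $h(v) \geq 0$, we also give it, for each side $\sigma$, a list of \textit{windows}
\[
J_0^\sigma(v)<J_1^\sigma(v)<\dots<J_{h(v)}^\sigma(v),
\]
which are subintervals of $[2,3]$.
The root gets the interval $[0,1]$, and the single window $[2,3]$ on each side.

Let $\delta_d=2^{-7(3N+5)^d}$.
At an internal node $v$, apply Lemma~\ref{lem-place} with $\delta=\delta_{|v|}$ to $I(v)$ and the last windows of the two lists.
Call the resulting polynomials $f_{v,o}$.
The child $vs$ gets the interval $I_s$.
Its lists are obtained from those of $v$ as follows.
\begin{itemize}
\item If $s$ is a variable, replace the last window of side $\sigma$ by the two windows $K_s^\sigma,L_s^\sigma$.
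\item If $s$ is a clause, delete the last window of each side.
\end{itemize}
By induction, all intervals and windows of a node $v$ have length at least $100\delta_{|v|}$, so the lemma always applies.

For a leaf $w$, let $a_w$ be the midpoint of $I(w)$.
If $w$ is red, put $p_w^0=(a_w,0)$.
If $w$ is blue, let $y_w^\sigma$ be the midpoint of its last window of side $\sigma$, and put $p_w^\sigma=(a_w,\sigma y_w^\sigma)$.
For an object $o$ of side $\sigma$, let
\[
R(v,o)=\{(t,y): \sigma y \geq f_{v,o}(t)\}.
\]
The private range of $p_w^\sigma$ is defined in the same way from the polynomial $1+16(t-a_w)^2/|I(w)|^2$.
This polynomial equals $1$ at $a_w$ and exceeds $3$ outside $I(w)$, so the range contains no other point.

\begin{fact}\label{fact-window}
Let $w$ be a blue leaf that extends a node $u$ of height $h$.
If all nodes on the path from $u$ to $w$ have height at least $h$, then $y_w^\sigma \in J_h^\sigma(u)$.
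Otherwise $h \geq 1$ and $y_w^\sigma \leq \max J_{h-1}^\sigma(u)$.
In both cases $y_w^\sigma \leq \max J_h^\sigma(u)$.
\end{fact}
\begin{proof}
As long as the height stays at least $h$, the windows with index below $h$ do not change, and the others lie in $J_h^\sigma(u)$.
When the height first drops to $h-1$, only the windows $J_0^\sigma(u),\dots,J_{h-1}^\sigma(u)$ remain.
The union of the windows never grows afterwards.
\end{proof}

\begin{lemma}\label{lem-realize}
These points and ranges satisfy (R1)--(R3), and no required incidence or non-incidence involves a point on the boundary of a range.
\end{lemma}
\begin{proof}
Fix $v$, an object $o$ of side $\sigma$, and a leaf $w$.
Let $F=f_{v,o}(a_w)$.
If $w$ does not extend $v$, then $a_w \notin I(v)$.
So $F>3$ by (P4), and $R(v,o)$ contains no point of $w$.

Suppose that $w$ extends $vs$, so $a_w \in I_s$.
If $s$ is a clause served by $o$, then $F<0$ by (P1), which gives (R1).
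In all remaining cases $F>0$.
Hence $R(v,o)$ contains neither $p_w^0$ nor $p_w^{-\sigma}$, and we only need to compare $F$ with $y_w^\sigma$ for blue $w$.

Let $s$ be the variable of $o$.
If $o$ is light, then $F<2 \leq y_w^\sigma$.
If $o$ is heavy, then $K_s^\sigma<F<L_s^\sigma$, and these are the last two windows of $vs$.
Fact~\ref{fact-window} with $u=vs$ shows that $y_w^\sigma>F$ if the occurrence of $s$ is open, and $y_w^\sigma<F$ if it is closed.
This gives (R2).

For any other $s$ we have $F>L_s^\sigma$ by (P3).
The last window of $vs$ is $L_s^\sigma$ if $s$ is a variable.
If $s$ is a clause, it is $J_{h(v)-1}^\sigma(v)$, which is smaller than $L_s^\sigma$.
In both cases Fact~\ref{fact-window} gives $y_w^\sigma<F$, and (R3) follows.
All inequalities that we used to compare $F$ with a coordinate are strict.
\end{proof}

It remains to bound the size of the numbers and to replace the parabolas by circles.
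Every $\delta_d$ and every interval length in the construction is a power of two.
Consequently all coordinates and coefficients are dyadic rationals.
Passing from a node of length $d$ to a child adds $O(N\log(1/\delta_d))$ bits to the endpoints of the intervals.
The coefficients produced at that node have at most a constant times as many bits as the new endpoints.
So for some integer $B=N^{O(g^2)}$, all coordinates and coefficients are multiples of $2^{-B}$ of absolute value at most $2^B$.

\begin{lemma}\label{lem-disks}
Properties (R1)--(R3), together with the private ranges, can be realized by points and disks whose coordinates and radii have $O(B)$ bits, such that every disk contains $(0,1)$ or $(0,-1)$.
\end{lemma}
\begin{proof}
Let $\lambda=2^{-2B-2}$, and move each point $(t,y)$ to $(t,\lambda y)$.
Replace a range $\sigma y \geq f(t)$, where $f(t)=\alpha t^2+\beta t+\gamma$ and $\alpha>0$, by the set of points $(X,Y)$ with
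\[
Q(X,Y):=\alpha(X^2+Y^2)+\beta X+\gamma-\sigma Y/\lambda \;\leq\; 0.
\]
Since $Q(0,\sigma)=\alpha+\gamma-1/\lambda<0$, this set is a disk with $(0,\sigma)$ in its interior.
At a moved point we have
\[
Q(t,\lambda y)=f(t)-\sigma y+\alpha\lambda^2y^2.
\]
For every required incidence or non-incidence, $f(t)-\sigma y$ is a nonzero multiple of $2^{-3B}$.
The last term is at most $\frac{9}{16}2^{-3B}$, because $|y| \leq 3$.
So the sign is preserved, with a margin of at least $2^{-3B-2}$.
The center of the disk is rational, and the margin allows us to round the radius to $O(B)$ bits.
\end{proof}

\subsection{Putting everything together}
The tree has $N^{O(g^2)}$ nodes, so the instance can be computed in $(mg)^{O(g^2)}$ time.
By Lemmas~\ref{lem-book}, \ref{lem-no} and~\ref{lem-yes}, it has $\opt \leq 6g$ if $\varPhi$ is satisfiable and $\opt \geq g^2$ otherwise.
An algorithm with ratio below $g/6$ therefore decides $\varPhi$.
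We use three choices of $g$.
\begin{enumerate}[(i)]
\item If $g$ is a sufficiently large constant, the reduction takes polynomial time.
\item Let $g=\lceil \log^{1/\varepsilon} m \rceil$.
The reduction takes quasi-polynomial time, and $\log n=O(g^2\log m)=O(g^{2+\varepsilon})$.
Hence $\log^{1/2-\varepsilon} n=o(g)$.
\item Let $g=\lceil m^{1/3} \rceil$.
The time of the reduction, and hence $n$, is at most $n^*=2^{Cg^2\log m}=2^{o(m)}$ for a constant $C \geq 1$.
As $\log\log n^* \geq \frac23\log m$, we have $\log n^*/\log\log n^* \leq \frac32 Cg^2$.
So $c\sqrt{\log n/\log\log n}<g/6$ for a small constant $c>0$.
A polynomial-time algorithm with this ratio would decide $\varPhi$ in $2^{o(m)}$ time, which contradicts ETH by the sparsification lemma \cite{IPZ01}.
\end{enumerate}
This proves our main result.
\thmdisk*

For constant $g$, the satisfiable instances have constant optimum.
So unless $\mathrm{P}=\mathrm{NP}$, disks do not even admit a constant approximation in $n^{f(\opt)}$ time for any function $f$, as was obtained for unit squares in \cite{EL08}.

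\section{Tight lower bounds for halfplanes}\label{sec-half}
We reduce from \textsc{Set Cover}.
Given subsets $U_0,\dots,U_{q-1}$ of a nonempty universe $U$ and an integer $2 \leq k \leq q$, the question is whether at most $k$ of the subsets cover $U$.
This problem is NP-hard and W[2]-hard with parameter $k$.
Under ETH it cannot be solved in $f(k)(q+|U|)^{o(k)}$ time for any computable $f$ \cite{CHKX06,CFK15}.

\subsection{A labeling problem}
Consider a table with columns $1,\dots,k$.
Its rows are grouped into $kq$ consecutive \textit{rounds}.
Each round has one \textit{block} for every element $e \in U$, and each block has $k+1$ rows, numbered $0,\dots,k$ from the top.
Within a block, the \textit{receiver} of column $c$ is its cell in row $c-1$, and the \textit{sender} of column $c$ is its cell in row $c$.
Thus the sender of column $c<k$ is immediately to the left of the receiver of column $c+1$.

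A \textit{label} is an integer $a=2v+b$, with a \textit{value} $v \in \{0,\dots,q-1\}$ and a \textit{bit} $b \in \{0,1\}$.
In a block of the element $e$, the label is \textit{low} at a receiver if $b=0$, and low at a sender if $b=1$ and $e \notin U_v$.
In all other cases it is \textit{high}.
We forbid low labels at the receivers of column $1$ and at the senders of column $k$; all other labels are \textit{allowed}.
A choice of one allowed label per cell is \textit{proper} if it satisfies the following conditions.
\begin{enumerate}[(T1)]
\item The values do not decrease going down a column.
The label of each sender is at least the label of the receiver directly above it.
\item In each block and for each $c<k$, the sender of column $c$ or the receiver of column $c+1$ has a high label.
\end{enumerate}

\begin{fact}\label{fact-table}
A proper labeling exists iff $U$ can be covered by at most $k$ of the subsets.
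\end{fact}
\begin{proof}
Suppose $U_{v_1},\dots,U_{v_k}$ cover $U$, with repetitions allowed.
Use the value $v_c$ throughout column $c$.
In a block of $e$, choose $c^*$ with $e \in U_{v_{c^*}}$.
Use the bit $1$ in the columns $c \leq c^*$ and the bit $0$ in the others.
Then the receivers of the columns $c \leq c^*$ and the senders of the columns $c \geq c^*$ are high, so the labeling is proper.

Conversely, take a proper labeling.
The values increase at most $k(q-1)$ times in total, so in some round each column $c$ has a constant value $v_c$.
Suppose an element $e$ lies in no $U_{v_c}$, and consider its block in that round.
The receiver of column $1$ has bit $1$.
If the receiver of column $c$ has bit $1$, then by (T1) so does its sender, which is therefore low.
For $c<k$, condition (T2) then forces the receiver of column $c+1$ to have bit $1$.
By induction the sender of column $k$ is low, which is forbidden.
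\end{proof}

\subsection{From labels to halfplanes}
Put $A=2q$, $W=20A$, $E=50A^2$ and $L=kW+4E$.
The cell $z$ in row $\rho$ of the whole table and in column $c$ gets the position $t_z=\rho L+cW$.
Positions of distinct cells differ by at least $W$.
For every allowed label $a$ of $z$, we create the halfplane
\[
H(z,a)=\{(x,y): y \leq 2ux-u^2+\beta\},
\]
where $u=t_z+a$, and $\beta=E$ if $a$ is high at $z$ and $\beta=-E$ if it is low.
For $\ell<r$, let $p(\ell,r)=(\frac{\ell+r}{2},\ell r)$.
Expanding the product shows that
\begin{equation}\label{eq-half}
p(\ell,r) \in H(z,a) \iff (u-\ell)(r-u)+\beta \geq 0.
\end{equation}
The set $S$ has three kinds of points.
\begin{itemize}
\item For every cell $z$, the \textit{cell point} $p(t_z-W/2,\;t_z+W/2)$.
\item For every sender $z$ and receiver $z'$ paired in (T2), the \textit{link point} $p(t_z,t_{z'})$.
\item For every cell $z$ with a cell $z'$ directly below it, the \textit{order points} $p(t_z+\theta-\frac12,\;t_{z'}+\theta-\frac12)$.
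Here $\theta$ ranges over $\{0,1,\dots,A\}$ if $z$ is a receiver, and over $\{0,2,\dots,A\}$ otherwise.
\end{itemize}

\begin{fact}\label{fact-incidence}
The points lie in exactly the following halfplanes.
\begin{enumerate}[(i)]
\item The cell point of $z$ lies in all halfplanes of $z$.
\item The link point of $z,z'$ lies in the halfplanes of the high labels of $z$ and $z'$.
\item The order point of $z,z',\theta$ lies in $H(z,a)$ for $a \geq \theta$, in $H(z',a)$ for $a<\theta$, and in all halfplanes of the $k-1$ cells whose positions are between $t_z$ and $t_{z'}$.
\end{enumerate}
\end{fact}
\begin{proof}
We estimate the product $(u-\ell)(r-u)$ in \eqref{eq-half}, using $0 \leq a<A$.
In (i), it is at least $99A^2>E$ for the labels of $z$, and at most $-9A \cdot 29A<-E$ for those of other cells.
In (ii), its absolute value is at most $21A^2<E$ for the labels of $z$ and $z'$, so the sign of $\beta$ decides.
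For other cells it is at most $-19A \cdot 39A<-E$.
In (iii), both factors have absolute value at least $\frac12$, and their sum is $L$.
So the product has absolute value at least $L/4>E$, and the point lies in the halfplane iff $\ell<u<r$.
\end{proof}

\begin{lemma}\label{lem-half}
The instance has $\opt \leq k$ iff a proper labeling exists.
\end{lemma}
\begin{proof}
Consider a cover of membership at most $k$.
Because of the cell points, it contains at least one halfplane of each cell.
An order point with $\theta=0$ lies in all halfplanes of $k$ cells, including $z$.
An order point with $\theta=A$ lies in all halfplanes of $k$ cells, including $z'$.
Every cell occurs as $z$ or as $z'$, so the cover contains exactly one halfplane of each cell.

It therefore suffices to consider selections given by a labeling $(a_z)$.
Such a selection covers each cell point once and each link point at most $2 \leq k$ times.
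It covers all link points iff (T2) holds.
It covers each order point at least $k-1 \geq 1$ times, and more than $k$ times iff $a_{z'}<\theta \leq a_z$.
By the choice of the thresholds $\theta$, the latter never happens iff (T1) holds.
\end{proof}

\subsection{Putting everything together}
The construction takes polynomial time.
By Fact~\ref{fact-table} and Lemma~\ref{lem-half}, it has $\opt \leq k$ iff the \textsc{Set Cover} instance has a solution of size at most $k$.
The parameter is unchanged, so the lower bounds for \textsc{Set Cover} carry over, and membership in NP is clear.
An exact algorithm decides whether $\opt \leq k$ if we stop it after the time it may need on instances with optimum at most $k$.
An approximation scheme decides the same question when run with $\varepsilon=1/(k+1)$, since the optimum is an integer.
This gives the following.
\thmhalf*

\section{Conclusion}\label{sec-conclusion}
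We showed that MMGSC with disks has no constant approximation unless $\mathrm{P}=\mathrm{NP}$, and that under standard assumptions its best polynomial-time ratio lies between $\log^{1/2-\varepsilon} n$ and $O(\log n)$.
We also showed that MMGSC with halfplanes is NP-hard and that the known algorithms for it have optimal exponents under ETH.

Several questions remain.
First, we have not determined the exponent of $\log n$ for disks.
Our reduction spends $g^2$ levels of nesting on a gap of order $g$.
An algorithm that finds a cover of membership $O(\opt^2)$ would suggest that this loss is inherent.
Second, the construction relies on curved boundaries and on radii that differ enormously.
It says nothing about similarly sized objects, or about axis-parallel squares of arbitrary sizes.
Finally, all our disks pass through one of two points, so even the good covers have large ply.
Does the minimum-ply problem with arbitrary disks admit a polynomial-time constant approximation?

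\begin{thebibliography}{99}\small
\bibitem{BLSX23} S. Bandyapadhyay, W. Lochet, S. Saurabh, and J. Xue. Minimum-membership geometric set cover, revisited. In \textit{Proc. SoCG}, 11:1--11:14, 2023. arXiv:2305.03985.
\bibitem{BK12} M. de Berg and A. Khosravi. Optimal binary space partitions for segments in the plane. \textit{Int. J. Comput. Geom. Appl.}, 22(3), 2012.
\bibitem{BBL21} T. Biedl, A. Biniaz, and A. Lubiw. Minimum ply covering of points with disks and squares. \textit{Comput. Geom.}, 94, 2021.
\bibitem{CGKS12} T. M. Chan, E. Grant, J. K\"onemann, and M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. In \textit{Proc. SODA}, 2012.
\bibitem{CCH12} C. Chekuri, K. L. Clarkson, and S. Har-Peled. On the set multicover problem in geometric settings. \textit{ACM Trans. Algorithms}, 9(1), 2012.
\bibitem{CHKX06} J. Chen, X. Huang, I. A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. \textit{J. Comput. Syst. Sci.}, 72(8), 2006.
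\bibitem{CN06} J. Chuzhoy and J. Naor. New hardness results for congestion minimization and machine scheduling. \textit{J. ACM}, 53(5), 2006.
\bibitem{CFK15} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \textit{Parameterized Algorithms}. Springer, 2015.
\bibitem{DKM23} S. Durocher, J. M. Keil, and D. Mondal. Minimum ply covering of points with unit squares. In \textit{Proc. WALCOM}, 2023.
\bibitem{EL08} T. Erlebach and E. J. van Leeuwen. Approximating geometric coverage problems. In \textit{Proc. SODA}, 1267--1276, 2008.
\bibitem{GS23} S. Govindarajan and S. Sarkar. Improved algorithms for minimum-membership geometric set cover. arXiv:2312.02722, 2023.
\bibitem{IPZ01} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \textit{J. Comput. Syst. Sci.}, 63(4), 2001.
\bibitem{KRWWZ05} F. Kuhn, P. von Rickenbach, R. Wattenhofer, E. Welzl, and A. Zollinger. Interference in cellular networks: The minimum membership set cover problem. In \textit{Proc. COCOON}, 188--198, 2005.
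\bibitem{LMS18} D. Lokshtanov, D. Marx, and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \textit{ACM Trans. Algorithms}, 14(2), 2018.
\bibitem{MS14} D. Marx and A. Sidiropoulos. The limited blessing of low dimensionality: When $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. In \textit{Proc. SoCG}, 2014.
\bibitem{MP21} J. S. B. Mitchell and S. Pandit. Minimum membership covering and hitting. \textit{Theoret. Comput. Sci.}, 876, 2021.
\bibitem{MRR15} N. H. Mustafa, R. Raman, and S. Ray. Quasi-polynomial time approximation scheme for weighted geometric set cover on pseudodisks and halfspaces. \textit{SIAM J. Comput.}, 44(6), 2015.
\bibitem{MR10} N. H. Mustafa and S. Ray. Improved results on geometric hitting set problems. \textit{Discrete Comput. Geom.}, 44(4), 2010.
\bibitem{PP16} J. Pach and D. P\'alv\"olgyi. Unsplittable coverings in the plane. \textit{Adv. Math.}, 302, 2016. arXiv:1310.6900.
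\bibitem{Pilz19} A. Pilz. Planar 3-SAT with a clause/variable cycle. \textit{Discrete Math. Theor. Comput. Sci.}, 21(3), 2019.
\end{thebibliography}

\end{document}
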